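\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\ov}{\overline}
\newcommand{\n}{\nabla}
\newcommand{\e}{\epsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\ho}{\left(\frac{d}{dt}-\Delta\right)}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Condition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Maximal submanifolds in every signature]{Construction of Maximal Submanifolds with Boundary Conditions in Every Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
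We identify the ambient curvature condition under which mean curvature flow constructs maximal spacelike submanifolds of any codimension in a pseudo-Riemannian manifold: the curvature must be nonnegative on totally null 2-planes. This condition is conformally invariant and of Ma--Trudinger--Wang type. Together with convexity and confinement assumptions it gives long time existence and subsequential convergence, with a Neumann or a Dirichlet boundary condition. On its own it solves the Plateau problem for all small acausal graphs. Where it fails, a local conformal change produces a flow which stops being spacelike in finite time.
\end{abstract}

\maketitle

\section{Introduction and notation}

In this paper we ask in which pseudo-Riemannian manifolds of signature $(n,m)$ mean curvature flow (MCF) can be used to construct $n$-dimensional maximal submanifolds with boundary conditions. Our starting point is the construction by Lambert \cite{Lambert} of maximal hypersurfaces perpendicular to a timelike tube in Minkowski space. The central difficulty in all such problems is to keep the tangent planes away from the light cone. For hypersurfaces the ambient curvature is no obstacle to this. The elliptic gradient estimates of Bartnik and Simon \cite{BS} were extended to curved spacetimes by Gerhardt \cite{G1} and Bartnik \cite{B1,B2}, and Gerhardt \cite{G2} removed the curvature assumption from the flow of Ecker and Huisken \cite{EH}.

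For $m\geq2$ the known results require special ambient spaces. In $\R^{n,m}$, Y.~Li \cite{YLi} solved the Dirichlet problem, and Lambert and Lotay \cite{LL} proved convergence of MCF with acausal Dirichlet data or with a Neumann condition on a convex cylinder. Plateau problems in pseudo-hyperbolic space were solved in \cite{LTW,SST}. The flow of closed submanifolds was studied by Li and Salavessa \cite{LS} in products with curvature assumptions on the factors, and by Guilfoyle and Klingenberg \cite{GK} under a generalisation of the timelike convergence condition. Another source of examples is optimal transport, where the graph of an optimal map is a maximal submanifold for a metric of signature $(n,n)$ \cite{KM,KMW}. In that geometry the strict condition of Ma, Trudinger and Wang \cite{MTW} has been used by Brendle, L\'eger, McCann and Rankin \cite{BLMR} to bound the slope of optimal graphs, and by Bhattacharya, Warren and Weser \cite{BWW} to control a Lagrangian flow. We show that one curvature condition governs the problem in every signature, with no product, Lagrangian or homogeneous structure.

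Let $(N,\ov g=\ip\cdot\cdot)$ be a smooth pseudo-Riemannian manifold with $n\geq2$ positive and $m\geq1$ negative directions. Its boundary $\Si$, which may be empty, has a spacelike outward unit normal $\mu$. Let $M$ be a compact connected $n$-manifold. A family of spacelike immersions $F:M\times[0,T)\to N$, with images $M_t$ and mean curvature vector $H$, moves by MCF if
\begin{equation}\label{MCF}
\Big(\frac{dF}{dt}\Big)^\perp=H,\qquad F(\cdot,0)=F_0 .
\end{equation}
We impose one of two boundary conditions:
\begin{align}
&F(\partial M,t)\subset\Si\quad\text{and}\quad \mu\in TM_t\ \text{ along }\partial M;\tag{N}\label{Neu}\\
&\Si=\emptyset\neq\partial M\quad\text{and}\quad F(\cdot,t)=F_0\ \text{ on }\partial M.\tag{D}\label{Dir}
\end{align}
Closed $M$ are included in \eqref{Neu}. We call a smooth spacelike $F_0$ \emph{compatible} if it satisfies \eqref{Neu}, or in the case \eqref{Dir} if $H=0$ on $\partial M$. The maximal time of existence is denoted by $T$. The conditions in the following theorems are stated below.

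\begin{theorem}\label{main}
Suppose Conditions \ref{curv}, \ref{bdry} and \ref{convex} hold, and let $F_0$ be compatible with \eqref{Neu}. If the solution of \eqref{MCF}, \eqref{Neu} stays in a compact subset of $N$, then $T=\infty$, the $M_t$ are uniformly spacelike, and the second fundamental form and all its derivatives are bounded for $t\geq1$.

Suppose also that the volume of $M_t$ is bounded, which is automatic if $N$ has a timelike fibration. Then every sequence $t_i\to\infty$ has a subsequence along which $M_{t_i}$ converges smoothly, after reparametrisation, to a spacelike maximal immersion satisfying \eqref{Neu}.
\end{theorem}

\begin{theorem}\label{plateau}
Suppose Conditions \ref{curv} and \ref{simple} hold, and let $M_0$ be an acausal graph compatible with \eqref{Dir}. If the solution of \eqref{MCF}, \eqref{Dir} stays in a compact set, then it exists for all time with the same uniform bounds. Every sequence $t_i\to\infty$ has a subsequence along which $M_{t_i}$ converges smoothly to a spacelike maximal graph with boundary $\partial M_0$.
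\end{theorem}

Locally, Condition \ref{curv} is the only hypothesis on $N$ which remains.

\begin{cor}\label{local}
\textup{(a)} If Condition \ref{curv} holds, then every interior point of $N$ has a coordinate neighbourhood $U$ such that the boundary of any compact acausal graph in $U$ bounds a smooth spacelike maximal graph in $N$.

\textup{(b)} Let $(N_1^n,g_1)$ and $(N_2^m,g_2)$ be Hadamard manifolds such that every sectional curvature of $g_1$ is at least every sectional curvature of $g_2$. Let $\ov g$ be any metric conformal to $g_1-g_2$. If a smooth spacelike graph over a compact smooth domain in $N_1$ has acausal boundary, then there is a smooth spacelike maximal graph with the same boundary.
\end{cor}

The curvature condition cannot be weakened.

\begin{theorem}\label{sing}
Let $M_0$ be embedded and compatible with \eqref{Neu} or \eqref{Dir}, and suppose Condition \ref{curv} fails at an interior point $p$ of $M_0$. For every neighbourhood $U$ of $p$ there are $\omega\in C^\infty_c(U)$ and smooth embedded initial data, compatible with the same boundary condition, whose MCF in $(N,e^{2\omega}\ov g)$ stays in a compact set and has $T<\infty$. As $t\to T$ the flow converges smoothly to a submanifold which is spacelike except at exactly one interior point.

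If $\ov g$ is real analytic, then $\omega$ vanishes near that point. If Condition \ref{simple} holds and $M_0$ is an acausal graph with boundary, then so are the new initial data.
\end{theorem}

All our conditions are conformally invariant. Thus, given Conditions \ref{bdry} and \ref{convex} and compatible embedded data through each interior point, \emph{Condition \ref{curv} is necessary and sufficient for all confined flows, in all metrics of the conformal class, to exist for all time}. This is the form of Loeper's necessity theorem in optimal transport \cite{Loeper}, where the densities take the place of the conformal factor. As in \cite{Lambert}, confinement to a compact set is a hypothesis in Theorems \ref{main} and \ref{plateau}. We make no claim about the necessity of Conditions \ref{bdry}--\ref{simple}.

The proofs are arranged as follows. Section \ref{RP} writes the flow as a parabolic system and turns the conditions into inequalities. In Section \ref{CS} we show that Condition \ref{curv} gives light cones a convexity property, and perturb them into barriers. Section \ref{EE} contains the evolution equations, Section \ref{GE} the gradient estimates, and Section \ref{CT} the proofs of the existence results. Theorem \ref{sing} is proven in Section \ref{SI}.

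A bar marks quantities on $N$, and unmarked quantities belong to $M_t$. We write $A(X,Y)=(\ov\n_XY)^\perp$ and $A^\Si(X,Y)=\ip{\ov\n_X\mu}{Y}$, and $|\nu|^2=-\ip\nu\nu$ for normal vectors. With $\ov R(X,Y)=[\ov\n_X,\ov\n_Y]-\ov\n_{[X,Y]}$ we put
\[\Rm(X,Y)=\ip{\ov R(X,Y)Y}{X}.\]

\begin{assumption}[Ambient curvature]\label{curv}
$\Rm(X,Y)\geq0$ whenever $\ip XX=\ip XY=\ip YY=0$.
\end{assumption}

\begin{assumption}[Null convexity of $\Si$]\label{bdry}
$A^\Si(\xi,\xi)\geq0$ for all null $\xi\in T\Si$.
\end{assumption}

A smooth function $w$ is \emph{strictly null convex} on $K\subset N$ if $\ov\n^2w(\xi,\xi)>0$ for all nonzero null vectors $\xi$ at points of $K$. Such functions replace the time functions of Lorentzian geometry.

\begin{assumption}[Null convex functions]\label{convex}
For every compact $K\subset N$ there is a function $w$ which is strictly null convex on $K$ and satisfies $\ov\n_\mu w\leq0$ on $K\cap\Si$.
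\end{assumption}

A \emph{timelike fibration} is a submersion $\pi:N\to\mathcal B$ to an $n$-manifold, with $\Si=\pi^{-1}(\partial\mathcal B)$, such that $\ov g$ is negative definite on the fibres.

\begin{assumption}[For the Dirichlet problem]\label{simple}
$\Si=\emptyset$ and:
\begin{enumerate}
\item some metric $\hat g$ conformal to $\ov g$ is geodesically convex, that is, $(p,V)\mapsto(p,\exp_pV)$ is a diffeomorphism from its domain onto $N\times N$;
\item for every $x\in N$ and compact $K$ there is a strictly null convex function $w$ on $K$ with $dw(x)=0$;
\item $N$ has a timelike fibration $\pi$.
\end{enumerate}
\end{assumption}

In this case we put $\sigma_p(q)=\hat g(\exp_p^{-1}q,\exp_p^{-1}q)$, where $\exp$ refers to $\hat g$. A set is \emph{acausal} if $\sigma_p(q)>0$ for all distinct points $p,q$ in it. By a \emph{graph} we mean a smooth spacelike $M_0$ for which $\pi\circ F_0$ is an embedding.

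\begin{remark}\label{conf}
A conformal change alters the curvature tensor by a positive factor and a Kulkarni--Nomizu product with $\ov g$. It alters $A^\Si$ by a positive factor and a multiple of $\ov g$. It alters $\ov\n^2w(\xi,\xi)$, for null $\xi$, by $-2d\omega(\xi)dw(\xi)$, which is absorbed on replacing $w$ by $e^{\Lambda w}$ with $\Lambda$ large. Hence all four conditions are conformally invariant.
\end{remark}

\begin{example}
If $m=1$, Condition \ref{curv} is empty, which explains why no curvature assumption appears in the hypersurface theory. Condition \ref{convex} holds with $w=e^{\Lambda\tau}$ if $\ov\n\tau$ is timelike and $\ov\n_\mu\tau=0$. The hypotheses of \cite{Lambert} provide such a $\tau$ and imply Condition \ref{bdry}.
\end{example}

\begin{example}
Condition \ref{curv} holds for every locally conformally flat metric. For a domain in $\R^{n,m}$ whose position vector satisfies $\ip X\mu>0$ on $\Si$, Condition \ref{convex} holds with $w=|X|^2_{\mathrm{Eucl}}-C\ip XX$. Convex cylinders and the solid pseudo-sphere $\{\ip XX\leq1\}$ therefore satisfy Conditions \ref{curv}--\ref{convex}, in any conformal metric.
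\end{example}

\begin{example}\label{prod}
For a product metric $g_1-g_2$, a totally null 2-plane is the graph of an isometry between two 2-planes. So Condition \ref{curv} says that $\sec g_1\geq\sec g_2$. In particular, for $m\geq2$ it holds on a nonempty open set of local metrics and fails on another. For the metrics of \cite{KM}, the weak Ma--Trudinger--Wang condition is Condition \ref{curv} restricted to planes spanned by one vector from each factor.
\end{example}

\section{Rewriting the problem}\label{RP}

Fix a smooth orthogonal splitting $TN=E_+\oplus E_-$ into positive and negative definite subbundles, with $\mu\in E_+$ along $\Si$. Let $J=\pm1$ on $E_\pm$, and let $S=\ip{J\cdot}\cdot$. This is a Riemannian metric, with norm $|\cdot|_S$. The \emph{gradient function} of $M_t$ is
\[v=\max\{|e|_S: e\in TM_t,\ \ip ee=1\}\geq1,\]
and \emph{uniformly spacelike} means that $v$ is bounded. The tangent space is the graph of a linear map $L:E_+\to E_-$, and the normal space is the graph of its transpose. Hence $v^2=(1+\|L\|^2)/(1-\|L\|^2)$ and
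\begin{equation}\label{normal}
|\nu|_S\leq v|\nu|\qquad\text{for all normal vectors }\nu .
\end{equation}
We write $e_1,\dots,e_n$ for an orthonormal basis of $TM_t$ and $\tr_M$ for the trace over it. At positive times we use the parametrisation with $\frac{dF}{dt}=H$. A function $\phi$ on $N$ then satisfies
\begin{equation}\label{ambient}
\ho\phi=-\tr_M\ov\n^2\phi .
\end{equation}

Cover $N$ by small charts $(X,y)\in\R^n\times\R^m$ in which $\ov g$ is close to the standard metric, so that spacelike vectors satisfy $|dy|\leq2|dX|$. At $\Si$ we use Fermi coordinates, with $N=\{X_n\geq0\}$ and $\partial_{X_n}=-\mu$. In the case \eqref{Dir} we arrange that $F_0(\partial M)$ is $\{X_n=0,y=0\}$. No interior point of $M_t$ lies on $\Si$, since $T\Si$ contains no spacelike $n$-plane.

The map $X\circ F$ is a local diffeomorphism. Lifting line segments, we see that inside a compact set $M_t$ is covered by graphs $y=u(X,t)$ over balls or half-balls of a uniform radius, and remains covered if the radii are halved. These graphs persist for a uniform time if $|H|_S$ is bounded. Equation \eqref{MCF} becomes
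\begin{equation}\label{graph}
D_tu=g^{ij}(X,u,Du)D^2_{ij}u+b(X,u,Du),
\end{equation}
with $D_nu=0$ on $\{X_n=0\}$ for \eqref{Neu}, and $u=0$ there for \eqref{Dir}. The principal part is scalar and the boundary conditions are linear and uncoupled. If $v$ is bounded, the system is uniformly parabolic.

The same form holds globally on writing $M_t$ as a section of a tubular neighbourhood of $M_0$ adapted to the Fermi coordinates. Scalar Schauder theory \cite{Lieberman} and the contraction mapping principle therefore give the usual short time existence. Compatible data have a unique solution up to reparametrisation. As a graph it is $C^{2,\alpha}$ up to $t=0$, and it is smooth for $t>0$.

\begin{lemma}\label{fibre}
If $N$ has a timelike fibration, the flow may be parametrised so that $\pi\circ F(\cdot,t)=\pi\circ F_0$. If it also stays in a compact set, its volume is bounded.
\end{lemma}
\begin{proof}
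Each $\varphi_t=\pi\circ F(\cdot,t)$ is a local diffeomorphism. The vector field $-(d\varphi_t)^{-1}\partial_t\varphi_t$ is tangent to $\partial M$ for \eqref{Neu} and vanishes there for \eqref{Dir}. Its flow is the required reparametrisation. Since the fibres are negative definite, on a compact set we have $\ov g\leq\pi^*g_{\mathcal B}$ for some Riemannian metric $g_{\mathcal B}$. So the induced metrics are bounded above by the fixed metric $\varphi_0^*g_{\mathcal B}$.
\end{proof}

Our conditions concern null vectors, and we must apply them to unit vectors which are close to null. From now on $c$ and $C$ denote positive constants which may change from line to line. They depend on the ambient data on a given compact set, but not on the flow.

\begin{lemma}\label{alg}
Let $B$ be a symmetric bilinear form on a $J$-invariant subspace of $T_qN$.
\begin{enumerate}
\item[(a)] If $B(\xi,\xi)\geq0$ for all null $\xi$, then $B(Y,Y)\geq-2|B|_S|\ip YY|$ for all $Y$.
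\item[(b)] Let $\xi$ be null with $|\xi|_S=1$. Suppose $B(\xi,\cdot)=0$ on $\xi^\perp$, and $B(Y,Y)\geq0$ for all null $Y\in\xi^\perp$. Then for all $Y$
\[B(Y,Y)\geq-C|B|_S\big(|\ip YY|+|\ip\xi Y|\,|Y|_S\big).\]
\item[(c)] Under Condition \ref{curv}, $\Rm(e_i,e_k)\geq-Cv^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Y=Y_++Y_-$ with $Y_\pm\in E_\pm$, and shrink the longer component to the length of the shorter. This gives a null vector $\xi_Y$, possibly zero, with
\begin{equation}\label{near}
|\xi_Y|_S\leq|Y|_S,\qquad|Y-\xi_Y|_S\,|Y|_S\leq|\ip YY| .
\end{equation}
Then (a) follows from $B(Y,Y)\geq B(Y-\xi_Y,Y+\xi_Y)$.

For (b), the vectors $\xi,J\xi$ are $S$-orthonormal. Write $Y=Y_0+a\xi+bJ\xi$ with $Y_0$ in their orthogonal complement, which is $J$-invariant and contained in $\xi^\perp$. We have $b=\ip\xi Y$, $\ip YY=\ip{Y_0}{Y_0}+2ab$ and $B(Y,Y)=B(Y_0,Y_0)+O(|B|_S|b||Y|_S)$. Now apply (a) to $Y_0$.

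For (c), let $i\neq k$ and $\xi=\xi_{e_i}$. By \eqref{near},
\[|\Rm(e_i,e_k)-\Rm(\xi,e_k)|\leq C|e_k|_S^2,\qquad|\ip\xi{e_k}|=|\ip{\xi-e_i}{e_k}|\leq\frac{|e_k|_S}{|e_i|_S}.\]
If $\xi\neq0$, then (b) applies to $\xi/|\xi|_S$ and the quadratic form $\Rm(\xi,\cdot)$, whose norm is at most $C|\xi|_S^2$. It gives $\Rm(\xi,e_k)\geq-C(|e_i|_S^2+|e_k|_S^2)$.
\end{proof}

If $w$ is strictly null convex on a compact set, then (a) applied to $\ov\n^2w-cS$ gives
\begin{equation}\label{trw}
\tr_M\ov\n^2w\geq cv^2-C .
\end{equation}

\section{Comparison hypersurfaces}\label{CS}

This section is needed only for the Dirichlet problem, and we assume Conditions \ref{curv} and \ref{simple} throughout it. In flat space the boundary gradient estimate comes from rotationally symmetric barriers close to a light cone \cite{BS,YLi}. Without symmetry we use the following property of light cones, which is an analogue of Loeper's maximum principle \cite{Loeper,KM}. Fix disjoint compact sets $P,K_0\subset N$.

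\begin{lemma}\label{cone}
For $p\in P$, $q\in K_0$ and $Y\in T_qN$, the function $\sigma=\sigma_p$ satisfies
\[\ov\n^2\sigma(Y,Y)\leq C\big(|\ip YY|+|d\sigma(Y)|\,|Y|_S+|\sigma|\,|Y|_S^2\big).\]
\end{lemma}
\begin{proof}
A conformal change alters the left side by terms which are allowed on the right, so we may assume $\ov g=\hat g$. Then $\ip{\ov\n\sigma}{\ov\n\sigma}=4\sigma$, and $d\sigma\neq0$ away from $p$.

Suppose first that $\sigma(q)=0$, and let $\gamma:[0,1]\to N$ be the null geodesic from $p$ to $q$. Along $\gamma$ we have $\ov\n\sigma=2s\gamma'(s)$. Let $B(s)$ be the self-adjoint operator associated with $\frac12\ov\n^2\sigma$. Differentiating $\ip{\ov\n\sigma}{\ov\n\sigma}=4\sigma$ gives
\[B\gamma'=\gamma',\qquad sB'+B^2+s^2\ov R(\cdot,\gamma')\gamma'=B,\qquad B(0)=I.\]
Hence $Q=s(B-I)$ satisfies $Q=O(s^2)$ and
\[Q'=-s^{-2}Q^2-s^2\ov R(\cdot,\gamma')\gamma' .\]
This equation descends to $\gamma'^\perp/\gamma'$. By parallel transport we identify this quotient with one inner product space, on which we fix $J$ and $S$ as before.

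We claim that $\ip{QY}Y\leq0$ for all null $Y$ in the quotient. If it is definite there is nothing to prove. Otherwise let $b(s)$ be the maximum of $\ip{QY}Y$ over null $Y$ with $|Y|_S=1$. At a maximiser, Lagrange multipliers give $QY=aY+bJY$ with $|a|\leq|Q|_S$. So $\ip{Q^2Y}Y=2ab$. The function $b$ is Lipschitz, and wherever it is differentiable Condition \ref{curv} gives
\[b'=\ip{Q'Y}Y=-2s^{-2}ab-s^2\Rm(Y,\gamma')\leq C|b| .\]
As $b(0)=0$, we obtain $b\leq0$, which proves the claim.

Thus $\ov\n^2\sigma(Y,Y)\leq0$ for null $Y$ with $d\sigma(Y)=0$. Lemma \ref{alg}(b), applied to $-\ov\n^2\sigma$ with $\xi$ parallel to $\ov\n\sigma$, proves the estimate where $\sigma=0$, uniformly on a neighbourhood of $K_0$. If $|\sigma(q)|$ is small, there is a zero of $\sigma$ within $S$-distance $C|\sigma(q)|$ of $q$. Transporting $Y$ there changes each term by $O(|\sigma(q)||Y|_S^2)$. If $|\sigma(q)|$ is not small the estimate is trivial.
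\end{proof}

\begin{prop}\label{barrier}
Let $w$ be strictly null convex on $K_0$. For all sufficiently large $\Lambda$ there is $\delta_0>0$ with the following property. Let $p\in P$, $0<\delta<\delta_0$ and
\[\beta=\sigma_p-\delta e^{\Lambda w}.\]
If a solution of \eqref{MCF}, \eqref{Dir} stays in $K_0$ and $\beta\geq0$ on $M_0$, then $\beta\geq0$ on every $M_t$.
\end{prop}
\begin{proof}
We show that $\tr_M\ov\n^2\beta<0$ at any point of $M_t$ where $\beta=0$ and $\n\beta=0$. Put $\theta=\delta\Lambda e^{\Lambda w}$, and choose $\delta_0$ so that $\theta\leq\Lambda^{-1}$ on $K_0$. At such a point $\sigma=\theta/\Lambda$ and $\n\sigma=\theta\n w$. By Lemma \ref{cone} and \eqref{trw}, for large $\Lambda$,
\begin{align*}
\tr_M\ov\n^2\beta&\leq C\big(1+\theta v|\n w|+\theta\Lambda^{-1}v^2\big)-\theta\big(cv^2-C+\Lambda|\n w|^2\big)\\
&\leq C-c\,\theta\big(v^2+\Lambda|\n w|^2\big).
\end{align*}
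Here and below the constants do not depend on $\Lambda$ or $\delta$.

To see that the last term wins, note that $Z=\ov\n\beta=\ov\n\sigma-\theta\ov\n w$ is normal to $M_t$ and has $|Z|_S\geq c$. Put $\ell=dw(Z)$. Since $\ip{\ov\n\sigma}{\ov\n\sigma}=O(\sigma)$,
\[0<|Z|^2=-\ip{\ov\n\sigma}{\ov\n\sigma}+2\theta\ell+\theta^2\ip{\ov\n w}{\ov\n w}\leq C\theta(\Lambda^{-1}+|\ell|).\]
By \eqref{normal} we have $v^2\geq c/|Z|^2$. Also
\[|\n w|^2=\ip{\ov\n w}{\ov\n w}+|(\ov\n w)^\perp|^2\geq\frac{\ell^2}{|Z|^2}-C .\]
Therefore
\[\theta\big(v^2+\Lambda|\n w|^2\big)\geq c\,\frac{1+\Lambda\ell^2}{\Lambda^{-1}+|\ell|}-C\geq c\sqrt\Lambda-C,\]
and $\tr_M\ov\n^2\beta<0$ for large $\Lambda$.

Now let $0<\delta'<\delta$. The function $\sigma_p-\delta'e^{\Lambda w}$ is positive on $M_0$, and so on every $\partial M_t$. By \eqref{ambient} and the above it cannot have a first zero in the interior. Let $\delta'\to\delta$.
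\end{proof}

\section{Evolution equations and boundary identities}\label{EE}

The function $v^2$ is the largest eigenvalue of $F^*S$ and need not be smooth, so we use a support function. Fix $(x_0,t_0)$ with $t_0>0$, and choose the basis there so that $|e_1|_S=v$. Extend $e_1$ to a time-independent vector field $X$ on $M$ with $\n X=0$ at $(x_0,t_0)$, and put
\[Y=dF(X),\qquad f=\frac{S(Y,Y)}{\ip YY}.\]
Then $f\leq v^2$ near $(x_0,t_0)$, with equality at that point. The identity \eqref{identity} below is a parabolic version of \cite[Proposition 1]{BLMR}.

\begin{lemma}\label{evolv}
Under Condition \ref{curv}, at $(x_0,t_0)$ we have
\[\ho\log f\leq C\big(v^2+v|\n\log f|\big).\]
\end{lemma}
\begin{proof}
Let $B=S-v(x_0,t_0)^2\,\ov g$, so that $\ov\n B=\ov\n S$ and $f-v(x_0,t_0)^2=B(Y,Y)/\ip YY$. We compute at $(x_0,t_0)$. There $B(Y,\cdot)$ vanishes on $TM_t$, since $Y$ is an eigenvector. Also $\ov\n_{e_k}Y=A_k:=A(e_k,e_1)$. Commuting derivatives of $dF$ shows that $(\ov\n_t-\Delta)Y$ equals $\sum_k\ov R(Y,e_k)e_k$ up to a tangent vector. Hence
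\begin{equation}\label{identity}
\begin{split}
\ho f=\sum_k\Big[&-(\ov\n^2_{e_k,e_k}S)(Y,Y)-4(\ov\n_{e_k}S)(A_k,Y)-2B(A_k,A_k)\\
&+2S\big(\ov R(Y,e_k)e_k,Y\big)-2v^2\Rm(e_1,e_k)\Big].
\end{split}
\end{equation}
The last term could in general be of order $v^6$, but by Lemma \ref{alg}(c) it is at most $Cv^4$. By \eqref{normal}, $B(A_k,A_k)=|A_k|_S^2+v^2|A_k|^2\geq2|A_k|_S^2$. Thus
\[\ho\log f\leq Cv^2+\sum_k\big(C|A_k|_S-4v^{-2}|A_k|_S^2\big)+|\n\log f|^2 .\]
Write $A_k=a_kY+A_k'$ with $S(A_k',Y)=0$. Then
\[|A_k|_S^2=v^2a_k^2+|A_k'|_S^2,\qquad\n_k\log f=2a_k+O(v).\]
The terms $4a_k^2$ cancel exactly, which leaves
\[\ho\log f\leq Cv^2+\sum_k\big(Cv|a_k|+C|A_k'|_S-4v^{-2}|A_k'|_S^2\big).\]
The lemma follows from Young's inequality and $|a_k|\leq|\n\log f|+Cv$.
\end{proof}

\begin{lemma}\label{boundv}
Assume \eqref{Neu} and Condition \ref{bdry}. If $x_0\in\partial M$ and $v(x_0,t_0)>1$, then $\n_\mu\log f\leq C$ at $(x_0,t_0)$.
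\end{lemma}
\begin{proof}
Since $J\mu=\mu$, the conormal is an eigenvector of $F^*S$ with eigenvalue $1$. So $Y$ is tangent to $\partial M_t$, and $A(\mu,Y)=(\ov\n_Y\mu)^\perp$. As $B(Y,\cdot)$ vanishes on tangent vectors,
\[\n_\mu f=(\ov\n_\mu S)(Y,Y)+2S(\ov\n_Y\mu,Y)-2v^2A^\Si(Y,Y).\]
The first two terms are $O(v^2)$, and $A^\Si(Y,Y)\geq-C$ by Lemma \ref{alg}(a).
\end{proof}

\begin{lemma}\label{evolH}
We have
\[\ho|H|^2\leq-\frac2n|H|^4+Cv^4|H|^2 .\]
On $\partial M$ we have $\n_\mu|H|^2=-2A^\Si(H,H)$ for \eqref{Neu}, and $H=0$ for \eqref{Dir}.
\end{lemma}
\begin{proof}
The first variation of the mean curvature vector is
\[\n_t^\perp H=\Delta^\perp H+\sum_{i,j}\ip H{A_{ij}}A_{ij}+\sum_k(\ov R(H,e_k)e_k)^\perp .\]
Pair this with $-2H$, and use \eqref{normal} and $\sum\ip H{A_{ij}}^2\geq|H|^4/n$. Differentiating the condition $\mu\in TM_t$ in time gives $\n_\mu^\perp H=(\ov\n_H\mu)^\perp$, which is the identity for \eqref{Neu}. For \eqref{Dir} the boundary does not move.
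\end{proof}

\section{Gradient estimates}\label{GE}

Throughout this section the flow stays in a compact set $K$. The use of a null convex function to absorb the errors allowed by a weak curvature condition follows Trudinger and Wang \cite{TW}. For $m=1$ it corresponds to the exponential of a time function in \cite{B1}. No bound on $H$ or on the volume is needed.

\begin{theorem}\label{grad}
Suppose Conditions \ref{curv}, \ref{bdry} and \ref{convex} hold. There is a constant $C$, depending only on the ambient data and $K$, such that solutions of \eqref{MCF}, \eqref{Neu} satisfy
\[v\leq C\sup_{M_0}v .\]
For solutions of \eqref{MCF} with no boundary condition, the same estimate holds with the supremum taken over $(M\times\{0\})\cup(\partial M\times[0,T))$.
\end{theorem}
\begin{proof}
Take $w$ from Condition \ref{convex}, with $w\geq0$ on $K$. Let $\rho$ be a smooth function with $\ov\n_\mu\rho=1$ on $\Si$, and let $C_1$ exceed the constant in Lemma \ref{boundv}. Put
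\[\phi=e^{\Lambda w}-C_1\rho .\]
Let $(x_0,t_0)$ be a maximum point of $\log v^2+\phi$ on $M\times[0,t_1]$, where $t_1<T$. Since $\phi$ is bounded on $K$, it suffices to bound $v(x_0,t_0)$. We may assume that $t_0>0$ and $v(x_0,t_0)>1$. The function $\log f+\phi$ also has a local maximum there.

For \eqref{Neu}, a boundary maximum is impossible because $\n_\mu(\log f+\phi)<0$. With no boundary condition, a boundary maximum gives the claim. At an interior maximum $\n\log f=-\n\phi$. Lemma \ref{evolv}, \eqref{ambient} and \eqref{trw} then give
\[0\leq\ho(\log f+\phi)\leq Cv^2+\Lambda e^{\Lambda w}\big(Cv|\n w|-\Lambda|\n w|^2-cv^2+C\big),\]
with $c,C$ independent of $\Lambda$. For large $\Lambda$ the right side is at most $\Lambda e^{\Lambda w}(C-\frac c2v^2)$. Hence $v(x_0,t_0)^2\leq2C/c$.
\end{proof}

\begin{prop}\label{bgrad}
Under the hypotheses of Theorem \ref{plateau}, $v$ is bounded on $M\times[0,T)$.
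\end{prop}
\begin{proof}
By Theorem \ref{grad} it suffices to bound $v$ on $\Gamma=\partial M_0$. In this proof $\ip\cdot\cdot$ and $\n^\Gamma$ refer to $\hat g$. By Lemma \ref{fibre} the flow stays in $K_0=K\cap\pi^{-1}(\Omega)$, where $\Omega=\pi(M_0)$.

The normal bundle of $\Gamma$ has signature $(1,m)$. Let $\nu$ be the inward unit conormal of $M_0$, and let $\mathcal C$ be the closed convex cone of spacelike or null normals to $\Gamma$ which contains $\nu$. For $\zeta\in\mathcal C$ we have $\ip\zeta\nu\geq c|\zeta|_S$. By continuity, the inward conormal of every $M_t$ lies in $\mathcal C$. If the proposition is false, there are $x_j\to x$ in $\Gamma$ and inward conormals $\eta_j$ of $M_{t_j}$ at $x_j$, with $|\eta_j|_S=1$, which converge to a null vector $\xi\in\mathcal C$.

No nonzero $\zeta\in\mathcal C$ has $d\pi(\zeta)$ tangent to $\partial\Omega$. Otherwise $\zeta$ plus a vector in $T\Gamma$ would be a nonzero vector tangent to a fibre, with nonnegative square norm. Hence $d\pi(\xi)$, like $d\pi(\nu)$, points strictly into $\Omega$. So for small $\e>0$ the point $p=\exp_x(-\e\xi)$ has a compact neighbourhood $P$ disjoint from $K_0$.

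The function $\sigma_x|_{M_0}$ has positive definite Hessian on a small closed coordinate half-ball $D$ about $x$. By acausality it is positive on the closure of $M_0\setminus D$. Both properties are open in $C^2(M_0)$, and we fix $\e$ so small that $\sigma_p$ has them.

Perturbing the function in Condition \ref{simple}(2), we find $w$ strictly null convex on $K_0$ with $dw(\xi)>0$. Fix $\Lambda$ as in Proposition \ref{barrier}, so large that $\Lambda\,dw(\xi)>2/\e$, and put $\psi=e^{\Lambda w}$. For $\delta$ small, and then $j$ large, there is $s_j\geq0$ with $s_j=O(\delta)$ such that $\zeta_j=\eta_j+s_j\nu$ satisfies
\[\e^2\ip{\zeta_j}{\zeta_j}=\delta\psi(x_j)-\tfrac14\delta^2|\n^\Gamma\psi(x_j)|^2 .\]
This is because $\ip{\eta_j}{\eta_j}\to0$ and $\ip{\eta_j}\nu\geq c$. Define
\[V_j=\e\zeta_j+\tfrac12\delta\n^\Gamma\psi(x_j),\qquad p_j=\exp_{x_j}(-V_j),\qquad\beta_j=\sigma_{p_j}-\delta\psi .\]
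At $x_j$ we have $\sigma_{p_j}=\ip{V_j}{V_j}$ and $d\sigma_{p_j}=2\ip{V_j}\cdot$. So at that point
\[\beta_j=0,\qquad d\beta_j|_{T\Gamma}=0,\qquad d\beta_j(\nu)\geq c\e-O(\delta)>0 .\]
For $\delta$ small and $j$ large, $p_j\in P$ and $\beta_j$ is $C^2$-close to $\sigma_p$. Thus $\beta_j\geq0$ on $D$ by convexity, and $\beta_j>0$ on the rest of $M_0$.

Proposition \ref{barrier} now gives $\beta_j\geq0$ on $M_{t_j}$, and so $d\beta_j(\eta_j)\geq0$. On the other hand $\ip{\zeta_j}{\eta_j}\leq\ip{\zeta_j}{\zeta_j}\leq\delta\psi/\e^2$, so for large $j$
\[d\beta_j(\eta_j)=2\e\ip{\zeta_j}{\eta_j}-\delta\Lambda\psi\,dw(\eta_j)\leq\delta\psi\Big(\frac2\e-\Lambda\,dw(\eta_j)\Big)<0 .\]
This is a contradiction.
\end{proof}

\section{Long time existence and convergence}\label{CT}

Since \eqref{graph} is a system, uniform parabolicity does not by itself give higher regularity. We use a blow-up argument and the following theorem of Ishihara \cite{Ishihara}: \emph{a complete $n$-dimensional spacelike submanifold of $\R^{n,m}$ with $H=0$ is totally geodesic.}

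\begin{prop}\label{regularity}
Suppose a solution of \eqref{MCF} with \eqref{Neu}, or with \eqref{Dir} and embedded boundary, stays in a compact set and has bounded $v$. Then $T=\infty$ and all derivatives of $A$ are bounded for $t\geq1$.
\end{prop}
\begin{proof}
Fix $t_0\in(0,T)$, and allow constants to depend on $\sup v$. By Lemma \ref{evolH}, for large $C_2$ the function $\log|H|^2-C_2\rho$ has no maximum on $\partial M$, where $\rho$ is as in Theorem \ref{grad}. At an interior maximum with $t>t_0$ we get $0\leq C-\frac2n|H|^2$. So $H$ is bounded for $t\geq t_0$.

Suppose $|A|$ is unbounded for $t\geq t_0$. Choose $(x_j,t_j)$ with
\[\lambda_j=|A|(x_j,t_j)=\max_{M\times[t_0,t_j]}|A|\to\infty .\]
Rescale the local graphs of Section \ref{RP} parabolically by $\lambda_j$ about $(x_j,t_j)$. The rescaled functions $u_j$ are defined, for times in $[-1,0]$, on domains which subconverge to $\R^n$ or to a half-space. They have $Du_j$, $D^2u_j$ and $D_tu_j$ uniformly bounded. By interpolation $Du_j$, and so the coefficients of \eqref{graph}, are uniformly H\"older continuous. Schauder estimates for each component then bound all higher derivatives up to the boundary.

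A subsequence of the final time slices converges smoothly to a uniformly spacelike graph over $\R^n$ or a half-space, in a flat space of signature $(n,m)$. It has $H=0$, because $H$ was bounded before rescaling, and $|A|=1$ at one point.

If the limit has a boundary, we double it. For \eqref{Neu} we reflect in the limit of $\Si$. For \eqref{Dir} the boundary is an $(n-1)$-plane, and we use the isometry which fixes this plane and is $-1$ on its orthogonal complement. The double is locally a $C^{1,1}$ graph solving $g^{ij}(Du)D_{ij}^2u=0$ almost everywhere, so it is smooth. In all cases we obtain a complete maximal submanifold which is not totally geodesic. This contradicts Ishihara's theorem.

So $|A|$ is bounded, and the same Schauder argument without rescaling bounds all derivatives. If $T$ were finite, the flow would converge smoothly as $t\to T$ to compatible spacelike data, and could be continued.
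\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{plateau}]
Theorem \ref{grad} and Propositions \ref{bgrad} and \ref{regularity} give long time existence and the uniform bounds. Lemma \ref{fibre} gives the volume bound when there is a timelike fibration. We have
\[\frac d{dt}\operatorname{Vol}(M_t)=\int_{M}|H|^2dV .\]
If the volume is bounded, the right side is integrable in time and has bounded derivative, so it tends to zero. The volume bound also shows that $M_t$ is covered by a bounded number of the uniform graphs of Section \ref{RP}. By the Arzel\`a--Ascoli theorem and the usual patching of these graphs, any sequence $M_{t_i}$ subconverges smoothly after reparametrisation. The limit is spacelike, has $H=0$ and satisfies the boundary condition. In Theorem \ref{plateau} it is a graph by Lemma \ref{fibre}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
A $C^1$-small change near $\partial M$, fixing the boundary and adjusting the second conormal derivative, makes any graph compatible with \eqref{Dir}. Being an acausal graph is a $C^1$-open condition. So we need only check Condition \ref{simple}, acausality and confinement.

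(a) Replace $N$ by a small geodesically convex chart as in Section \ref{RP}, with $\pi=X$. The squared coordinate distance from any point $x$ has positive definite Hessian and a critical point at $x$, so Condition \ref{simple} holds. The $M_t$ are graphs over a fixed domain, with fixed boundary values and $|Du|\leq2$. They stay in a compact subset of the chart if $U$ is small enough.

(b) By Remark \ref{conf} and Example \ref{prod}, Conditions \ref{curv} and \ref{simple} hold, with $\hat g=g_1-g_2$ and $w$ a squared distance function of $N_1$. Here $\sigma=d_1^2-d_2^2$, and a graph $u$ is spacelike when $\|du\|<1$. Split a geodesic between two points of the domain at its first and last boundary points. The triangle inequality then shows that the graph is acausal if its boundary is. Confinement follows from $\|du\|<1$ and the fixed boundary values.
\end{proof}

\section{Singularities}\label{SI}

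We now prove Theorem \ref{sing}. The idea is most easily seen for surfaces. A maximal surface in conformal coordinates is a harmonic map, and the harmonic map equation stays regular when the conformal factor $h$ vanishes. Negative curvature on a totally null plane can make $h$ strictly subharmonic, which lets it reach zero at an isolated point. We first extend this to all $n$ and to the flow, and then glue the result into a given solution.

Write $X=(x,z)\in\R^2\times\R^{n-2}$, with indices $a,b\in\{1,2\}$ and $\alpha,\beta\in\{3,\dots,n\}$. Subscripts on $G$ and $h$ denote partial derivatives. \emph{Flat} means smooth and vanishing to infinite order at $(X,t)=0$.

\begin{prop}\label{model}
Let $\xi_1,\xi_2$ span a totally null plane at an interior point $p$, with $\Rm(\xi_1,\xi_2)=-\kappa<0$. Let $e_3,\dots,e_n$ be orthonormal spacelike vectors orthogonal to it. There is a smooth embedding $G(X,t)$ of a neighbourhood of $0\in\R^{n+1}$ into $N$, with $G(0)=p$, $G_a(0)=\xi_a$ and $G_\alpha(0)=e_\alpha$, such that on $\{t\leq0\}$:
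\begin{enumerate}
\item the metric of $G(\cdot,t)$ satisfies $g\geq c\big((|X|^2+|t|)|dx|^2+|dz|^2\big)$;
\item $E=H-G_t^\perp$ extends to a flat vector field, and $E=0$ if $\ov g$ is analytic;
\item for a smooth function $h$ which is positive away from the origin, $hG_t^\perp$ extends smoothly, with value a nonzero multiple of $G_1$ at the origin.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: a regular form of the equation.} Let $G$ be any map for which $\gamma=(g_{\alpha\beta})$ is positive definite, where $g_{ij}=\ip{G_i}{G_j}$. Define
\begin{gather*}
W_a=\partial_a-\gamma^{\alpha\beta}g_{a\alpha}\partial_\beta,\qquad k_{ab}=g(W_a,W_b),\qquad h=\tfrac12(k_{11}+k_{22}),\\
q_{ab}=k_{ab}-h\delta_{ab},\qquad\Theta=\sqrt{\det\gamma},\qquad P=\sum_aW_a\otimes W_a+h\gamma^{\alpha\beta}\partial_\alpha\otimes\partial_\beta,\\
\mathcal E=\Theta^{-1}\ov\n_i\big(\Theta P^{ij}G_j\big)+P^{ij}\ip{G_t}{G_i}G_j-hG_t .
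\end{gather*}
Where $q=0$ and $h>0$ we have $P=hg^{-1}$ and $\sqrt{\det g}=h\Theta$, so that
\begin{equation}\label{regular}
\mathcal E=h(H-G_t^\perp).
\end{equation}

The $W_a$ are $g$-orthogonal to the $\partial_\alpha$, which gives $\partial_l(h\Theta)=\frac12\Theta P^{ij}\partial_lg_{ij}$. With $\mathcal T^i_l=P^{ij}g_{jl}-h\delta^i_l$ we therefore have, for any $G$,
\begin{equation}\label{stress}
\ip{\mathcal E}{G_l}=\Theta^{-1}\partial_i(\Theta\mathcal T^i_l)+\mathcal T^i_l\ip{G_t}{G_i},
\end{equation}
where $\mathcal T(\partial_\alpha)=0$ and $\mathcal T(\partial_b)=\sum_aq_{ab}W_a$. In particular $\Pi\mathcal E=0$, where $\Pi$ is orthogonal projection onto the span of the $G_\alpha$.

Since $P^{1j}G_j=(1-\Pi)G_1$, the derivative $G_{11}$ enters $\mathcal E$ only as $(1-\Pi)G_{11}$. Hence the system
\begin{equation}\label{CK}
\mathcal E+\Pi\ov\n_1G_1=0
\end{equation}
is in Cauchy--Kovalevskaya form with respect to $x_1$, and it implies $\mathcal E=0$. For a solution, \eqref{stress} is a homogeneous linear first order system for $(q_{11},q_{12})$, which can be solved for $\partial_1q$. So $q=0$ provided that this holds on $\{x_1=0\}$. These statements are valid for formal power series at the origin.

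\emph{Step 2: Cauchy data.} Use normal coordinates at $p$. Choose $\zeta_1,\zeta_2$ with $\ip{\zeta_a}{\xi_b}=\delta_{ab}$ and $\ip{\zeta_a}{e_\alpha}=0$. On $\{x_1=0\}$ prescribe
\[G=x_2\xi_2+z^\alpha e_\alpha+\varphi(x_2,z)\zeta_2+\e t\big(\zeta_1-\tfrac12x_2\zeta_2\big),\]
where $\varphi$ is a homogeneous cubic. This determines $k_{22}$ on $\{x_1=0\}$. At $t=0$ its quadratic part is $2\partial_2\varphi$ plus a form independent of $\varphi$. So for any $\Lambda$ we can choose $\varphi$ such that
\[k_{22}|_{x_1=t=0}=\tfrac\kappa2x_2^2+\Lambda|z|^2+O(|X|^3),\qquad\partial_tk_{22}(0)=-\e .\]
By the implicit function theorem we may prescribe $G_1\in\xi_1+\operatorname{span}(\zeta_a,e_\alpha)$ on $\{x_1=0\}$ so that
\[\ip{G_1}{G_2}=\ip{G_1}{G_\alpha}=0,\qquad\ip{G_1}{G_1}=k_{22},\]
and then $G_1=\xi_1+O(|X|^2)$ at $t=0$. These data have $q=0$. They determine a formal solution of \eqref{CK} with $\mathcal E=0$ and $q=0$, whose coefficients depend continuously on $\e$. As $h=k_{22}$ and $G_{2i}(0)=0$ for $1\leq i\leq n$, we have
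\[h(0)=0,\qquad D_Xh(0)=0,\qquad h_t(0)=-\e .\]

\emph{Step 3: the Hessian of $h$.} Let $\e=0$. Then $G$ is independent of $t$, and by the data and \eqref{CK} all its second derivatives vanish at the origin. Thus $g_{ab}=h\delta_{ab}+O(|X|^4)$. Commuting covariant derivatives at the origin,
\[h_{11}+h_{22}=\partial_2^2g_{11}+\partial_1^2g_{22}-2\partial_1\partial_2g_{12}=-2\Rm(\xi_1,\xi_2)=2\kappa .\]
So $h_{11}=h_{22}=\kappa$, $h_{2\alpha}=0$ and $h_{\alpha\beta}=2\Lambda\delta_{\alpha\beta}$ there.

On $\{x_1=0\}$ we have $g_{12}=0$, and so $\partial_1g_{22}=-2\ip{G_1}{\ov\n_2G_2}$. Since $\ip{\xi_1}{\zeta_2}=0$, for $i\geq2$ this gives
\[h_{1i}(0)=-2\ip{\xi_1}{(\partial_{G_i(0)}\ov\Gamma)(\xi_2,\xi_2)},\]
where $\ov\Gamma$ denotes the Christoffel symbols. This is independent of $\Lambda$. It vanishes for $i=2$, because lines through the origin are geodesics. Hence $D^2_Xh(0)$ is positive definite for large $\Lambda$.

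Fix such a $\Lambda$, and then fix $\e>0$ so small that $D_X^2h(0)$ remains positive definite.

\emph{Step 4: conclusion.} By Borel's lemma there is a smooth $G$ with this Taylor series. Then $q$ and $\mathcal E$ are flat. If $\ov g$ is analytic, the Cauchy--Kovalevskaya theorem gives a $G$ for which they vanish. The map $G$ is an embedding near $0$, as $G_t(0)=\e\zeta_1$. By Taylor's theorem,
\[h\geq c(|X|^2+|t|)\qquad\text{for }t\leq0 .\]
Together with $g_{a\alpha}=O(|X|+|t|)$ this gives (1). It also shows that on $\{t\leq0\}$ a flat function divided by $h$ is flat. So $hg^{-1}-P$ and $\sqrt{\det g}-h\Theta$ are flat, and \eqref{regular} holds up to a flat error. This gives (2). Finally $hG_t^\perp=hG_t-hg^{ij}\ip{G_t}{G_i}G_j$ is smooth and equals $-\e G_1$ at the origin, which is (3).
\end{proof}

\begin{remark}
For analytic $\ov g$ this already gives a local characterisation with no conformal change. Condition \ref{convex} holds on small interior balls. So by Theorem \ref{grad} and Proposition \ref{model}, Condition \ref{curv} holds if and only if every MCF in a small ball which is uniformly spacelike on its parabolic boundary is uniformly spacelike throughout.
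\end{remark}

\begin{proof}[Proof of Theorem \ref{sing}]
Since Condition \ref{curv} fails, $m\geq2$. We may take $U$ small and disjoint from the boundary. Perturb $M_0$ near $p$ so that $H(p)\neq0$, and run the flow for a short time. Failure of Condition \ref{curv} is an open condition. So after moving $p$ slightly and shifting time, we have a smooth embedded solution for small $|t|$ whose slice at $t=0$ passes through $p$, with $H(p)\neq0$ and Condition \ref{curv} failing at $p$.

Choose coordinates $(X,y)$ in $U$ such that $\ov g(p)$ is standard and this solution is a graph $u^1(X,t)$ with $u^1(\cdot,0)=0$. After rotations, a totally null plane of negative curvature is spanned by $\xi_a=\partial_{x_a}+\partial_{y_a}$. Apply Proposition \ref{model} with $e_\alpha=\partial_{z_\alpha}$, and write $G$ as a graph $u^0(X,t)$. With $r=|X|$ we have $u^0(X,0)=(x,0)+O(r^2)$. For Euclidean unit vectors $\theta=(\theta_x,\theta_z)$, the metric $g^0$ of this graph at $t=0$ satisfies
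\[g^0(\theta,\theta)\geq c(r^2+|\theta_z|^2).\]

\emph{Step 1: gluing the final slice.} Let $R,\delta>0$ be small. Choose a smooth nondecreasing $s(r)$ with $s=0$ near $0$, $s=1$ for $r\geq R/2$, and $rs'\leq\delta$. Put $\chi=s^2$ and $\eta=r\chi'\leq2\delta s$. We claim that the metric $g$ of the graph $(1-\chi)u^0(\cdot,0)$ is positive definite for $0<r\leq R$.

Write $X/r=\hat X=(\hat x,\hat z)$ and $a=\chi\theta_x+\eta(\hat X\cdot\theta)\hat x$. The cutoff changes the derivative in the direction $\theta$ by $-(a,0)+O(r(\chi+\eta))$, and the position by $O(r\chi)$. Hence
\[g(\theta,\theta)=g^0(\theta,\theta)+2\theta_x\cdot a-|a|^2+O(r(\chi+\eta)).\]
Since $(\hat X\cdot\theta)(\hat x\cdot\theta_x)\geq-\frac14|\theta_z|^2$,
\begin{align*}
2\theta_x\cdot a-|a|^2&\geq(2\chi-\chi^2)|\theta_x|^2+2(1-\chi)\eta(\hat X\cdot\theta)(\hat x\cdot\theta_x)-\eta^2\\
&\geq s^2|\theta_x|^2-\delta|\theta_z|^2-4\delta^2s^2 .
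\end{align*}
For small $\delta$ and $R$ we obtain $g(\theta,\theta)\geq c(r^2+s^2)-Cr(s^2+\delta s)>0$, as claimed.

\emph{Step 2: gluing the flows.} The smooth functions $b^i=(u^i(X,t)-u^i(X,0))/t$, $i=0,1$, are nonzero at the origin. As $\R^m\setminus\{0\}$ is connected and $R$ is small, there is a nowhere vanishing smooth $b(X,t)$ equal to $b^0$ near $r=0$ and to $b^1$ for $r\geq R/2$. Over $\{r\leq R\}$ replace $u^1$ by
\[(1-\chi)u^0(X,0)+t\,b(X,t).\]
For small $\tau$ this gives embedded submanifolds $\tilde M_t$, $-\tau\leq t\leq0$. They agree with $G$ near $p$, and with the true solution outside $\{r\leq R/2\}$. They are spacelike except at $p\in\tilde M_0$. Since $b\neq0$, their parts over $\{r\leq R\}$ sweep out an embedded $(n+1)$-manifold with corners $\mathcal W$.

Let $V$ be the normal velocity of $\tilde M_t$, which is tangent to $\mathcal W$, and let $E=H-V$. Then $E$ is smooth on $\mathcal W$, flat at $p$, and zero for $r\geq R/2$.

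\emph{Step 3: the conformal factor.} In the metric $e^{2\omega}\ov g$ the mean curvature vector is $e^{-2\omega}(H-n(\ov\n\omega)^\perp)$. So $\tilde M_t$ moves by MCF in this metric exactly when
\begin{equation}\label{jet}
n\ov\n\omega=n\n\omega+E+(1-e^{2\omega})V\qquad\text{along }\mathcal W,
\end{equation}
where $\n$ is the gradient on $\tilde M_t$. The space $T\mathcal W$ is spanned by $T\tilde M_t$ and $V$. Hence \eqref{jet} is consistent with given values of $\omega$ on $\mathcal W$ if and only if
\begin{equation}\label{ode}
n\,d\omega(V)=\ip EV+(1-e^{2\omega})\ip VV .
\end{equation}

Near $p$ we multiply \eqref{ode} by $h$. With $Y=hV$ it becomes
\[n\,d\omega(Y)=\ip{E+(1-e^{2\omega})G_t}{Y}.\]
By Proposition \ref{model}(3), $Y$ is smooth and transverse to $G(\{x_1=0\})$. Extend the coefficients smoothly to $t>0$, and solve this ordinary differential equation with zero data on that hypersurface. The solution $\omega_0$ is smooth near $p$. It is flat, because $E$ is flat and the formal solution is unique.

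Away from $p$ the field $V$ is smooth and $dt(V)=1$. On $\{t=0\}$ take $\omega$ to be $\omega_0$ times a cutoff which equals $1$ near $p$ and has small support, and solve \eqref{ode} backwards in time outside a smaller neighbourhood of $p$. If $\tau$ is small, uniqueness shows that the solution agrees with $\omega_0$ on an annular region around $p$ and vanishes near $r=R$. This defines a smooth solution $\omega$ of \eqref{ode} on $\mathcal W$.

The right side of \eqref{jet} is smooth away from $p$ and vanishes near $r=R$. It is flat at $p$, since $\omega$ and $E$ are flat, while by Proposition \ref{model}(1) each derivative of $g^{-1}$ grows at most like a negative power of the distance to $p$. So \eqref{jet} prescribes a smooth and consistent 1-jet along $\mathcal W$. Using a tubular neighbourhood we extend it to a function $\omega\in C_c^\infty(U)$ which vanishes near the remaining parts of the $\tilde M_t$. If $\ov g$ is analytic, then $E$ and $\omega_0$ vanish near $p$, and we may take $\omega=0$ there.

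The family $\tilde M_t$, $-\tau\leq t<0$, now solves MCF in $e^{2\omega}\ov g$ with the given boundary condition, and $v\to\infty$ at $p$ as $t\to0$. By uniqueness, the flow starting from $\tilde M=\tilde M_{-\tau}$ has $T=\tau$.

\emph{Step 4: acausality.} Suppose finally that $M_0$ is an acausal graph with boundary. The map $\pi|_{\tilde M}$ is a local diffeomorphism which differs from an embedding only in a small ball, so it is an embedding by degree. Consider the set of $q\in\tilde M$ such that $\sigma_q>0$ on $\tilde M\setminus\{q\}$. It contains $\partial\tilde M$, because $U$ is small and $\tilde M$ is $C^1$-close to $M_0$ outside $U$. It is open, because $\tilde M$ is spacelike. It is also closed. Indeed, for a limit point $q$ we have $\sigma_q\geq0$. A zero $q'\neq q$ cannot lie on $\partial\tilde M$, by the symmetry of $\sigma$. At an interior zero, $\ov\n\sigma_q$ would be a nonzero null normal vector, which is impossible. So $\tilde M$ is acausal.
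\end{proof}

\end{document}
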